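\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.} }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf On sets of integers recognizable in two arbitrary numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $U$ and $V$ be any two numeration systems whose growth rates $\alpha,\beta>1$ are multiplicatively independent. A set which is $U$-recognizable and $V$-recognizable is a finite union of arithmetic progressions. Neither a linear recurrence nor a regular numeration language is needed. Suppose now that $\alpha$ and $\beta$ are dominant roots, and that the automata are only required to be correct on valid representations. Then the conclusion holds for all Bertrand systems and for all linear systems. It holds for all systems with these dominant roots if and only if $\alpha$ and $\beta$ are not both Parry numbers.

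\section{Introduction}

Which subsets of $\NN=\{0,1,\dots\}$ can a finite automaton describe? The automaton sees an integer only through its digits, so the answer depends on the way integers are written. Cobham \cite{Co} showed how strong this dependence is: {\it a set recognizable in two multiplicatively independent integer bases is a finite union of arithmetic progressions.}

Durand \cite{Du1} extended this theorem to two Bertrand numeration systems attached to multiplicatively independent Parry numbers (called $\beta$-numbers there). B\`es \cite{Bes} treated subsets of $\NN^d$ for Pisot systems. After work of Durand and Rigo \cite{DR}, Durand \cite{Du2} proved Cobham's theorem for all substitutions. This covers the abstract numeration systems of exponential growth (see also \cite{CLR}).

These results apply to a numeration system $U=(U_n)$ when the language $L(U)$ of all representations is regular. That is a strong restriction. It forces $U$ to satisfy a linear recurrence \cite{Sh}, and a limit $\alpha>1$ of $U_{n+1}/U_n$ to be a Parry number \cite{Ho}. Even these two conditions are not sufficient \cite{Ho,CK}. In this article we remove the restriction. We write $\rho_U(N)$ for the greedy representation of $N$.

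\begin{theo}\label{main}
Let $U$ and $V$ be two numeration systems such that $|\rho_V(N)|/|\rho_U(N)|$ tends neither to a rational number nor to $+\infty$ as $N\to\infty$. If $E\subset\NN$ is $U$-recognizable and $V$-recognizable, then $E$ is a finite union of arithmetic progressions.

In particular this holds whenever $U_n^{1/n}\to\alpha$ and $V_n^{1/n}\to\beta$, where $\alpha,\beta>1$ are multiplicatively independent real numbers.
\end{theo}

None of the excluded limits can be allowed. The powers of $2$ are recognizable in the bases $2^a$ and $2^b$. The integers with an odd binary digit sum are recognizable in base $2$ and in the system formed by these integers themselves, which gives the limits $0$ and $+\infty$.

When $L(U)$ is not regular there is a second and much larger class of sets to consider. We call $E$ {\it $U$-automatic} if an automaton which is given $\rho_U(N)$ decides whether $N\in E$, with no obligation to reject invalid words. (Automatic sequences over non-regular languages are defined in this way in \cite{RS}.) For example, the integers with an even digit sum form a $U$-automatic set for every $U$. We say that $U$ has {\it dominant root} $\alpha$ if $U_{n+1}/U_n\to\alpha$.

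\begin{theo}\label{auto}
Let $U$ and $V$ be two numeration systems with multiplicatively independent dominant roots $\alpha,\beta>1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\alpha$ or $\beta$ is not a Parry number;
\item[(b)] one of the two systems is a Bertrand system or has a regular language;
\item[(c)] both systems are linear.
\end{enumerate}
If $E\subset\NN$ is $U$-automatic and $V$-automatic, then $E$ is a finite union of arithmetic progressions.
\end{theo}

Thus the theorem of \cite{Du1} holds, in this stronger form, for all real bases, algebraic or not, and only one of the two systems has to be a Bertrand system. As a condition on $\alpha$ and $\beta$, case (a) is best possible.

\begin{theo}\label{sharp}
Let $\alpha,\beta>1$ be multiplicatively dependent, or both Parry numbers. Then there are numeration systems $U$ and $V$ with dominant roots $\alpha$ and $\beta$, and a $U$-automatic and $V$-automatic set which is not a finite union of arithmetic progressions.
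\end{theo}

Section \ref{s1} contains the definitions and two consequences of multiplicative independence, one of which rests on a theorem of Laurent \cite{La}. Substitutions are no longer available in our setting. In Section \ref{s2} we replace them by an asymptotic form of self-similarity, and we obtain local periods by adapting the exchange argument that Krebs \cite{Kr} introduced for integer bases. Section \ref{s3} proves Theorems \ref{auto} and \ref{sharp}. It uses the density argument behind the classical proofs of syndeticity \cite{Co,Ha,DR}, and Hollander's idea \cite{Ho} of comparing long representations with $\alpha$-expansions. In Section \ref{s4} we prove Theorem \ref{main} by studying the gaps between consecutive elements of $E$, which are self-similar however irregular $U$ is. We do not treat subsets of $\NN^d$, nor automatic sets in systems without a dominant root.

\section{Definitions, terminology and background}
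\label{s1}

\subsection{Words and sequences}

Sequences may take their values in an infinite alphabet. If $x$ is a sequence and $I$ is a bounded real interval, $x_I$ is the word formed by the $x_i$ with $i\in I\cap\NN$. A non-empty word is {\it primitive} if it is not a power of a shorter word. A word of least period $p$ is a factor of $W^\omega=WW\cdots$ for a primitive word $W$ of length $p$. A primitive word differs from all its non-trivial cyclic shifts, and this gives the following property.
\begin{itemize}
\item[{\bf (P)}] If $W$ is primitive, two occurrences in $W^\omega$ of a word of length at least $|W|$ are at a distance divisible by $|W|$.
\end{itemize}

A {\it periodic family} of $x$ consists of a real $\eta>0$, reals $N_k\to\infty$ and primitive words $W_k$ such that $|W_k|=o(N_k)$ and $x_{[N_k,(1+\eta)N_k]}$ is a factor of $W_k^\omega$. It is {\it stationary} if $W_k$ does not depend on $k$.

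Single points count as arithmetic progressions. So a set is a finite union of arithmetic progressions exactly when its characteristic sequence is ultimately periodic.

\subsection{Numeration systems and automata}

A {\it numeration system} is a strictly increasing sequence of integers $U=(U_n)_{n\ge0}$ with $U_0=1$ and $U_{n+1}/U_n$ bounded. Its digits are the integers in $[0,\sup U_{n+1}/U_n)$. We put $\val_U(w_1\cdots w_n)=\sum_j w_jU_{n-j}$. The language $L(U)$ consists of the words all of whose suffixes $s$ satisfy the {\it greedy inequality} $\val_U(s)<U_{|s|}$. Its words of length $n$, in lexicographic order, have the values $0,1,\dots,U_n-1$. The word of $L(U)$ with value $N$ and no leading zero is $\rho_U(N)$. The following is clear.
\begin{itemize}
\item[{\bf (M)}] If $wz\in L(U)$, $z'\in L(U)$, $|z'|=|z|$ and $z'\le z$ lexicographically, then $wz'\in L(U)$.
\end{itemize}

A set $E$ is {\it $U$-recognizable} if $0^*\rho_U(E)$ is regular. It is {\it $U$-automatic} if $0^*\rho_U(E)=R\cap L(U)$ for a regular language $R$. In that case we also call its characteristic sequence $U$-automatic. The $U$-automatic sets form a Boolean algebra containing the $U$-recognizable sets. Our automata are deterministic and complete, and they read from left to right. We write $Q$ for the set of states, $q_0$ for the initial state, and $qw$ for the state reached from $q$ by reading $w$.

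A {\it recurrence sequence} is a sequence of integers satisfying $A(n)=d_1A(n-1)+\dots+d_lA(n-l)$ for all large $n$, with fixed integers $d_i$. The system $U$ is {\it linear} if it is a recurrence sequence. This is so when $L(U)$ is regular, since $U_n$ counts the words of length $n$ in $L(U)$.

Let $\alpha>1$ and let $f(t)$ be the fractional part of $\alpha t$. The {\it $\alpha$-expansion} $d_1d_2\cdots$ of $t\in[0,1]$ is given by $d_j=\lfloor\alpha f^{j-1}(t)\rfloor$. It satisfies $\sum_{j\ge1}d_{i+j}\alpha^{-j}=f^i(t)$. The number $\alpha$ is a {\it Parry number} if the orbit of $1$ under $f$ is finite, that is, if the $\alpha$-expansion of $1$ is ultimately periodic \cite{Par}. Integers are Parry numbers.

The system $U$ is a {\it Bertrand system} if $w\in L(U)\Leftrightarrow w0\in L(U)$. Every Bertrand system other than $U_n=n+1$ has a dominant root $\alpha>1$, and its language is regular if $\alpha$ is a Parry number. This is due to Bertrand-Mathis \cite{Ber1,Ber2}, with a correction in \cite{CCS}.

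\subsection{Two consequences of multiplicative independence}

In this subsection $\lambda,\mu>1$ are multiplicatively independent, that is, $\log\lambda/\log\mu$ is irrational. We say that an eventually positive sequence $(s_n)$ {\it has ratio} $\lambda$ if $s_{n+1}/s_n\to\lambda$.

\begin{lemma}\label{kron}
Let $(s_n)$ and $(t_m)$ have ratios $\lambda$ and $\mu$, and let $I\subset(0,\infty)$ be a non-empty open interval. There is $J$ such that, for every large $n$, we have $s_{n+j}/t_m\in I$ for some $0\le j\le J$ and some $m$.
\end{lemma}
\pf Let $I'$ be a non-empty open interval with compact closure in $I$. The numbers $\lambda^j\mu^{-i}$ with $j\in\NN$, $i\in\ZZ$ are dense in $(0,\infty)$. By compactness there is $J$ such that each $r\in[1,2\mu]$ satisfies $r\lambda^j\mu^{-i}\in I'$ for some $0\le j\le J$ and $|i|\le J$. For large $n$ choose $m$ with $r=s_n/t_m\in[1,2\mu]$. Then $s_{n+j}/t_{m+i}=r\lambda^j\mu^{-i}(1+o(1))$. \fin

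We now state Laurent's theorem in two variables. Consider an equation
\[
\sum_{l\in\Lambda}P_l(n,m)\,a_l^nb_l^m=0,\qquad (n,m)\in\ZZ^2,
\]
where $\Lambda$ is finite, the $a_l,b_l$ are non-zero algebraic numbers, and the $P_l$ are non-zero polynomials with algebraic coefficients. For a partition $\PP$ of $\Lambda$, let $S(\PP)$ be the set of $(n,m)$ for which the sum over each class vanishes, no strictly finer partition having this property. Let $G(\PP)$ be the group of $(r,s)\in\ZZ^2$ such that $a_l^rb_l^s$ is constant on each class.

\begin{theo}\label{laurent}
{\rm (\cite{La}; see also \cite[Theorem 1]{ScSc})} If $G(\PP)=\{0\}$, then $S(\PP)$ is finite.
\end{theo}

The next lemma is a known consequence. We include the deduction.

\begin{lemma}\label{lrs}
If $A$ and $B$ are recurrence sequences with ratios $\lambda$ and $\mu$, then $A(n)=B(m)$ has finitely many solutions in $\NN^2$.
\end{lemma}
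\pf Suppose not. Along the solutions, $n$ and $m$ tend to infinity together. Pass to residue classes, replacing $\lambda$ and $\mu$ by powers. We may then assume that $A(n)=\sum_iP_i(n)a_i^n$ and $B(m)=\sum_jR_j(m)b_j^m$ for large $n$ and $m$, where no quotient of two of the $a_i$, or of two of the $b_j$, is a root of unity. We have $\max|a_i|=\lambda$ and $\max|b_j|=\mu$.

Some $S(\PP)$ contains infinitely many of our solutions. Then no class of $\PP$ is a singleton, and by Theorem \ref{laurent} there is $(r,s)\ne(0,0)$ in $G(\PP)$. Say $s\ne0$. Then no class contains two terms of $B$. A term with $|b_j|=\mu$ therefore shares its class with a term of $A$, so that $a_i^r=b_j^s$ and $r\ne0$. Hence no class contains two terms of $A$ either.

All classes are thus pairs, with $a_i^r=b_j^s$ and $P_i(n)a_i^n=R_j(m)b_j^m$. When $|b_j|=\mu$ the second equality forces $|a_i|\ge1$, so $s/r>0$. Taking maxima in $|a_i|=|b_j|^{s/r}$ gives $\lambda=\mu^{s/r}$, a contradiction. \fin

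\section{A local Cobham theorem for repetitive sequences}
\label{s2}

{\bf Definition.} Let $\lambda>1$. A sequence $x$ is {\it $\lambda$-repetitive} if there are a sequence $(T_n)$ of ratio $\lambda$, a positive sequence $(\xi_j)$ whose ratio is a positive integer power of $\lambda$, a real $c>0$ and integers $a_j(n)$ with the following property. For each fixed $j$ we have $a_j(n)\sim\xi_jT_n$ as $n\to\infty$, and for $n$ large enough
\[
x_{a_j(n)+y}=x_{a_0(n)+y}\qquad(0\le y\le cT_n).
\]

\begin{prop}\label{local}
Let $\lambda,\mu>1$ be multiplicatively independent. A sequence which is $\lambda$-repetitive and $\mu$-repetitive has a periodic family.
\end{prop}
\pf Denote the data for $\mu$ by $T'_m$, $\zeta_i$, $c'$, $b_i(m)$. Put $t_0=\xi_0/\zeta_0$ and $\kappa=\min(c,c't_0)$, and let $0<\varepsilon<\kappa/8$. By Lemma \ref{kron} there are $j$ and $i$ such that $t=\xi_j/\zeta_i$ lies in $(t_0,t_0+\varepsilon/\zeta_0)$. By the same lemma there are pairs $(n,m)$ tending to infinity with $T'_m/T_n\to t$. Along these pairs,
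\[
D=b_0(m)-a_0(n)=(t\zeta_0-\xi_0+o(1))T_n,\qquad D'=b_i(m)-a_j(n)=o(T_n).
\]
Since $0<t\zeta_0-\xi_0<\varepsilon$, a large pair satisfies $0<D-D'<\varepsilon T_n$ and $|D'|<\varepsilon T_n$, and also $\kappa T_n\le c'T'_m$. For $\varepsilon T_n\le y\le(\kappa-\varepsilon)T_n$ we get
\[
x_{a_0(n)+D+y}=x_{b_0(m)+y}=x_{b_i(m)+y}=x_{a_j(n)+D'+y}=x_{a_0(n)+D'+y}.
\]
So, for arbitrarily large $n$, the sequence $x$ has a period smaller than $\varepsilon T_n$ on the interval $[(\xi_0+\kappa/3)T_n,(\xi_0+2\kappa/3)T_n]$. The numbers $\xi_0$ and $\kappa$ do not depend on $\varepsilon$. It remains to let $\varepsilon$ tend to $0$. \fin

\section{The case of automatic sets}
\label{s3}

In this section $U$ has a dominant root $\alpha>1$. For a finite or infinite word of digits $w=w_1w_2\cdots$ put $\av{w}=\sum_jw_j\alpha^{-j}$. Since $\inf U_{n+1}/U_n>1$, dominated convergence gives $\sum_{j=1}^n|U_{n-j}/U_n-\alpha^{-j}|\to0$. Hence
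\begin{equation}\label{unif}
\max_{|w|=n}\left|\frac{\val_U(w)}{U_n}-\av{w}\right|\longrightarrow0\qquad(n\to\infty).
\end{equation}
In particular, for each $\varepsilon>0$, all sufficiently long words $s$ with $\av{s}\le1-\varepsilon$ satisfy the greedy inequality. Also, if words of $L(U)$ converge to an infinite word, then every tail $\tau$ of this word has $\av{\tau}\le1$.

Call a word $w$ {\it free} if $\av{s}+\alpha^{-|s|}<1$ for all its non-empty suffixes $s$. Then, for $n$ large, $wz\in L(U)$ for every $z\in L(U)$ of length $n$. If $x$ is $U$-automatic, the factor of length $U_n$ of $x$ at position $\val_U(w0^n)$ is therefore determined by $n$ and the state $q_0w$.

\subsection{Stationary periodic families}

\begin{lemma}\label{div}
Let $x$ be $U$-automatic. Then $x$ is $\alpha$-repetitive. Moreover there are positive integers $K,h,C$ such that the following holds for all large $n$. If $x_{[0,U_{n+C})}$ is a factor of $W^\omega$, with $W$ primitive and $|W|\le U_n$, then $|W|$ divides $U_{n+2K}-U_{n+K}$ and $hU_{n+K}$.
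\end{lemma}
\pf Let $K$ be a multiple of $|Q|!$ with $\alpha^{-1}/(1-\alpha^{-K})<1$. The words $10^{jK}$, $j\ge1$, are free and lead to the same state. So for fixed $j$ and large $n$, the same factor of length $U_n$ occurs at $U_{n+K}$ and at $U_{n+jK}$. This gives the first assertion, with $T_n=U_n$ and $a_j(n)=U_{n+(j+1)K}$.

The words $(0^{K-1}1)^r0^K$, $r\ge1$, are free as well. Two of them, with exponents $r<r'$, lead to the same state. Put $h=r'-r$ and $C=(r'+1)K$. By {\bf (P)} we have, modulo $|W|$,
\[
U_{n+jK}\equiv U_{n+K}\quad(1\le j\le r'),\qquad \sum_{j=1}^{r}U_{n+jK}\equiv\sum_{j=1}^{r'}U_{n+jK}.
\]
Both divisibilities follow. \fin

\begin{lemma}\label{zoom}
Let $x$ be $U$-automatic, with a periodic family $(N_k,W_k)$. After passing to a subfamily, there are a $U$-automatic sequence $X$, a residue class $\CC$, integers $a_n$ such that $a_n/U_n$ has a positive limit, and integers $n_k\in\CC$ with $U_{n_k}\asymp N_k$, such that:
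\begin{enumerate}
\item $x_{[a_n,a_n+U_n)}=X_{[0,U_n)}$ for all large $n\in\CC$;
\item $X_{[0,U_{n_k})}$ is a factor of $W_k^\omega$ for all $k$.
\end{enumerate}
\end{lemma}
\pf Define $n'_k$ by $U_{n'_k-1}\le(1+\eta)N_k<U_{n'_k}$. We may assume that $N_k/U_{n'_k}\to\xi$, where $0<\xi<(1+\eta)\xi\le1$. Let $K=|Q|!$. Take a long prefix of the $\alpha$-expansion of a point of $(\xi,(1+\eta)\xi)$, and append enough zeros. We obtain a free word $w$ with
\[
\xi<\av{w}<\av{w}+\alpha^{-|w|}<(1+\eta)\xi,
\]
whose state $q=q_0w$ satisfies $q0^K=q$. Put $a_n=\val_U(w0^n)$ and $n_k=n'_k-|w|$. For large $k$, the interval $[a_{n_k},a_{n_k}+U_{n_k})$ lies in $[N_k,(1+\eta)N_k]$. We may assume that all $n_k$ belong to one class $\CC$ modulo $K$.

For $z\in L(U)$, let $X_{\val_U(z)}=1$ exactly when the state $q0^iz$ is accepting, where $i+|z|\in\CC$. This is well defined because $q0^K=q$. The sequence $X$ is $U$-automatic: run the automaton from the $K$ states $q0^i$ in parallel and count the length modulo $K$. Assertion 1 holds because $w$ is free, and assertion 2 follows. \fin

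\begin{prop}\label{stat}
Let $x$ be $U$-automatic, with a periodic family $(N_k,W_k)$.
\begin{enumerate}
\item If $W_k=W$ for all $k$, then $(U_n)$ is ultimately periodic modulo $|W|$, and every binary sequence of period $|W|$ is $U$-automatic.
\item If $\alpha$ is not an integer, or if $U$ is linear, then $x$ has a stationary periodic family.
\end{enumerate}
\end{prop}
\pf Take $X$ from Lemma \ref{zoom}, and let $K,h,C$ be given by Lemma \ref{div} applied to $X$.

1. That lemma gives $U_{n+2K}\equiv U_{n+K}$ modulo $|W|$ for all large $n$. So $\val_U$ modulo $|W|$ is computed by an automaton reading from right to left. Since regular languages are closed under reversal, it is also computed by one reading from left to right.

2. Put $p_k=|W_k|$. If $p_k$ does not tend to infinity, a subfamily is stationary. Suppose that $p_k\to\infty$, and let $\nu_k$ be least with $U_{\nu_k-K}\ge p_k$. Then $U_{\nu_k}=O(p_k)$, so $n_k-\nu_k\to\infty$. By Lemma \ref{div}, for each $i\ge0$ the number $hU_{\nu_k+i}/p_k$ is an integer when $k$ is large. For $i=0$ these integers are bounded, and we may assume that they all equal $e$. For each $i$ they then converge to $e\alpha^i$, so they equal $e\alpha^i$ for large $k$.

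Thus $e\alpha^i\in\ZZ$ for all $i$, which forces $\alpha$ to be an integer. By hypothesis $U$ is then linear. The recurrence sequence $U_{n+1}-\alpha U_n$ vanishes on arbitrarily long and arbitrarily distant runs of indices. Hence it vanishes for all $n\ge n_0$, for some $n_0$.

For $n\ge n_0$ and $0\le y<U_n$, the integer $aU_n+y$ is represented by the base-$\alpha$ expansion of $a$ followed by the representation of length $n$ of $y$. Let $s_a$ be the state to which the base-$\alpha$ expansion of $a$ leads in the automaton of $X$. Then $X=B_n(s_0)B_n(s_1)\cdots$, where $B_n(s)$ is a word of length $U_n$ depending only on $n$ and $s$. There is $a^*$ such that every pair $(s_a,s_{a+1})$ already occurs with $a<a^*$.

For large $k$ we can choose $n\ge n_0$ with $p_k\le U_n$ and $(a^*+1)U_n\le U_{n_k}$. Every word $B_n(s_a)B_n(s_{a+1})$ then has period $p_k$, so $X$ is periodic. Assertion 1 of Lemma \ref{zoom} now gives a stationary family of $x$. \fin

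\subsection{Automatic sets with large gaps}

Let $V$ have a dominant root $\beta>1$, multiplicatively independent of $\alpha$. In the next two lemmas, $F$ is a $U$-automatic and $V$-automatic set which is disjoint from intervals $[N_k,(1+\eta)N_k]$, where $\eta>0$ and $N_k\to\infty$. States refer to an automaton for $F$ in the system $U$.

\begin{lemma}\label{nopump}
Let $u$ and $v$ be non-empty words, $u$ beginning with a non-zero digit. There is $J$ such that, for every word $z$ and every $i\ge J$, one of the words $uv^jz$ with $i\le j\le i+J$ is not in $\rho_U(F)$.
\end{lemma}
\pf Apply Lemma \ref{zoom} in the system $V$, with $W_k=0$. The sequence $X$ is zero. So $F$ misses $[b_m,b_m+V_m)$ for all large $m$ in a residue class $\CC$, where $b_m/V_m\to\zeta>0$.

Put $\xi=\av{uv^\omega}>0$. Apply Lemma \ref{kron} to $(U_n)$ along each class modulo $|v|$ and to $(V_m)$ along $\CC$. We get $J$ such that, for each large $n$, there are $j\le J$ and $m\in\CC$ with $\xi U_{n+j|v|}/V_m\in(\zeta+\frac13,\zeta+\frac23)$. By (\ref{unif}), $\val_U(uv^jz)/U_{|uv^jz|}\to\xi$ as $j\to\infty$, uniformly in $z$. It remains to enlarge $J$. \fin

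The pumping lemma does not apply to $\rho_U(F)$, because repeating a loop may produce an invalid word. The next lemma shows that this obstruction is very rigid.

\begin{lemma}\label{limit}
Suppose that words $w_k\in\rho_U(F)$ converge to an infinite word $\sigma$. Then $\sigma$ is ultimately periodic, its tails satisfy $\av{\sigma_{i+1}\sigma_{i+2}\cdots}<1$ for all large $i$, and $\alpha$ is a Parry number.
\end{lemma}
\pf Put $t_i=\av{\sigma_{i+1}\sigma_{i+2}\cdots}\in[0,1]$ and $q_i=q_0\sigma_1\cdots\sigma_i$. We have $t_{i+1}=\alpha t_i-\sigma_{i+1}$.

We first show that $t_i\ge t_j$ whenever $1\le i<j$ and $q_i=q_j$. Suppose that $t_i<t_j$. Write $\sigma=uv\tau$ with $|u|=i$ and $|uv|=j$, and $w_k=uvz_k$ for large $k$. From $\av{v\tau}<\av{\tau}$ we get $\av{v^r\tau}<\av{\tau}$ for all $r\ge1$. Fix $l\ge2$. A suffix of $uv^lz_k$ is either a suffix of $w_k$, or of the form $sv^rz_k$, where $1\le r<l$ and $s$ is a suffix of $uv$. In the second case
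\[
\lim_k\av{sv^rz_k}=\av{sv^r\tau}<\av{s\tau}\le1 .
\]
So $uv^lz_k\in L(U)$ for large $k$. This word is accepted, hence it lies in $\rho_U(F)$. As $l$ is arbitrary, this contradicts Lemma \ref{nopump}.

Consequently $t_j$ converges when $j$ runs through the visits to any state visited infinitely often. For large $i$ let $t_i^*$ be the limit attached to $q_i$, and put $\delta_i=t_i-t_i^*$, so that $\delta_i\to0$. The numbers
\[
\delta_{i+1}-\alpha\delta_i=\alpha t_i^*-\sigma_{i+1}-t_{i+1}^*
\]
lie in a finite set and tend to $0$. So $\delta_{i+1}=\alpha\delta_i$ for large $i$, and therefore $\delta_i=0$ for large $i$. Thus $(t_i)$ takes finitely many values. If some $t_i$ is zero, $\sigma$ ends in $0^\omega$. Otherwise $\sigma_{i+1}=\lceil\alpha t_i\rceil-1$ for all $i$, so that $t_i$ determines the corresponding tail. In both cases $\sigma$ is ultimately periodic.

Now write $\sigma=uv^\omega$ with $u$ non-empty and $q_0u=q_0uv$, and $w_k=uv^{r_k}z_k$ with $r_k\to\infty$. Suppose that every tail $\tau$ of $\sigma$ with $\av{\tau}=1$ has period $|v|$. Let $s$ be a suffix of $u$. If $\av{sv^\omega}<1$, then $sv^jz_k$ satisfies the greedy inequality for $j\ge j_0$, where $j_0$ does not depend on $k$. If $\av{sv^\omega}=1$, then by periodicity $sv^jz_k$ is a suffix of $w_k$ for $j\le r_k$. Hence $uv^jz_k\in\rho_U(F)$ for $j_0\le j\le r_k$, which contradicts Lemma \ref{nopump}.

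So there is $i$ with $t_i=1$ whose tail does not have period $|v|$. If $t_j=1$ for infinitely many $j$, then no $t_j$ is zero, and this tail equals a tail of $v^\omega$. That is impossible, so $t_j<1$ for large $j$. Finally $t_{i+r}=f^r(1)$ as long as $f^r(1)\ne0$. The orbit of $1$ is therefore finite. \fin

\pf[Proof of Theorem \ref{auto}] A Bertrand system either falls under (a) or has a regular language. By symmetry there are thus three cases: $\alpha$ is not a Parry number; $L(U)$ is regular; $U$ and $V$ are linear. In each of them $\alpha$ is not an integer or $U$ is linear.

Let $x$ be the characteristic sequence of $E$. By Lemma \ref{div} and Propositions \ref{local} and \ref{stat}, it has a stationary periodic family $(N_k,W)$. After passing to a subfamily, $x$ agrees on all the intervals $[N_k,(1+\eta)N_k]$ with one sequence $y$ of period $|W|$. By Proposition \ref{stat}, $y$ is automatic in both systems. The two preceding lemmas therefore apply to $F=\{N: x_N\ne y_N\}$, and they also apply with $U$ and $V$ exchanged. We must show that $F$ is finite. Suppose that it is infinite.

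By compactness and Lemma \ref{limit}, $\alpha$ is a Parry number. This settles the first case. In the second case $\rho_U(F)$ is an infinite regular language. It contains a set $uv^*z$ with $u,v$ non-empty, contrary to Lemma \ref{nopump}.

Assume now that $U$ and $V$ are linear. Let $M_k$ be the least element of $F$ above $(1+\eta)N_k$. Then
\begin{equation}\label{first}
F\cap[M_k/(1+\eta),M_k)=\emptyset .
\end{equation}
By Lemma \ref{limit} we may assume that $\rho_U(M_k)\to uv^\omega$, where $u$ is non-empty, $q_0u=q_0uv$, and all tails $\tau$ of $v^\omega$ have $\av{\tau}<1$. Write $\rho_U(M_k)=uv^{r_k}z_k$, where $z_k$ does not begin with $v$. We claim that $|z_k|$ is bounded. Otherwise, along a subsequence, the lengths $|z_k|$ are congruent modulo $|v|$ and $z_k$ converges to an infinite word $\tau$. This word first differs from $v^\omega$ at a position $i\le|v|$.

If $\tau_i<v_i$, then $v$ has a non-zero digit and $\av{\tau}\le\av{v_1\cdots v_i}<\av{v^\omega}$. For any $j$ and any suffix $s$ of $uv^j$ we get $\av{s\tau}<\av{sv^\omega}\le1$. So for each $j$ we have $uv^jz_k\in\rho_U(F)$ when $k$ is large. This contradicts Lemma \ref{nopump}.

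If $\tau_i>v_i$, fix a large $l$. Then $v^rz_l\in L(U)$ for every $r$. Indeed, each of its suffixes is a suffix of $\rho_U(M_l)$, or shares a prefix of length $r_l|v|$ with a tail of $v^\omega$. For large $k$ choose $r\ge1$ with $|v^rz_l|=|z_k|$. Then $v^rz_l<z_k$, so $uv^{r_k+r}z_l\in L(U)$ by {\bf (M)}. This word is accepted. It represents an element of $F$ which is smaller than $M_k$ and, by (\ref{unif}), equal to $(1+o(1))M_k$. This contradicts (\ref{first}).

The claim is proved, and we may assume that $z_k=z$ is constant. Then $M_k=A(r_k)$, where $A(r)=\val_U(uv^rz)$. Since
\[
A(r+1)-A(r)=\val_U(uv0^{r|v|+|z|})-\val_U(u0^{r|v|+|z|}),
\]
$A$ is a recurrence sequence. By (\ref{unif}) it has ratio $\alpha^{|v|}$. In the same way, along a further subsequence, the $M_k$ are values of a recurrence sequence whose ratio is a positive integer power of $\beta$. This contradicts Lemma \ref{lrs}. \fin

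\subsection*{A remark on the periods which occur}

By Proposition \ref{stat}, a set with least eventual period $p$ is $U$-automatic if and only if $(U_n)$ is ultimately periodic modulo $p$. Theorem \ref{auto} therefore determines the common automatic sets exactly.

For example, let $U$ be the Bertrand system of a non-Parry number $\alpha\in(1,2)$, such as $3/2$. If $d_1d_2\cdots$ is the $\alpha$-expansion of $1$, then $U_n=d_1U_{n-1}+\dots+d_nU_0+1$ \cite{Ber2,CCS}. This means that $(1-Z)(1-\sum d_jZ^j)\sum U_nZ^n=1$. As $(d_j)$ is binary and not ultimately periodic, $(U_n)$ is not ultimately periodic modulo any prime. So a set which is $U$-automatic and $2$-recognizable is finite or cofinite, provided that $\alpha$ and $2$ are multiplicatively independent.

\subsection{The case of two Parry numbers}

\begin{prop}\label{fact}
For every Parry number $\alpha$ there is a numeration system $U$ with dominant root $\alpha$ for which $\{k!: k\in\NN\}$ is $U$-automatic.
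\end{prop}
\pf Let $d_1d_2\cdots$ be the $\alpha$-expansion of $1$. It has finitely many tails, so there is $\gamma\in(1,\alpha)$ with $\sum_jd_{i+j}\gamma^{-j}<1$ for all $i\ge1$. Suppose that $U_{n+1}\ge\gamma U_n$ for all $n$. Then the proper suffixes of $d_1\cdots d_n$ satisfy the greedy inequality. So this word lies in $L(U)$ if and only if its value $S_n=\sum_jd_jU_{n-j}$ is less than $U_n$. The prefixes of $d_1d_2\cdots$ form a regular language, hence $\{S_n: S_n<U_n\}$ is $U$-automatic. We construct $U$ so that this set differs from the set of factorials by a finite set.

Let $k_0$ be large. Implied constants below depend only on $\alpha$. For $k\ge k_0$ put $n_k=\lceil\log_\alpha k!\rceil+2k$ and $c_{n_k}=k!\,\alpha^{-n_k}$. For $k>k_0$ put
\[
l_k=n_k-n_{k-1}=\log_\alpha k+O(1),\qquad \theta_k=c_{n_{k-1}}/c_{n_k}\in(\alpha,\alpha^3),
\]
and interpolate by $c_{n_k-j}=c_{n_k}\theta_k^{j^2/l_k^2}$ for $0\le j\le l_k$. Let $Y_n=c_n\alpha^n$. This sequence has ratio $\alpha$, and
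\begin{equation}\label{steps}
c_{n-1}/c_n\ge\alpha^{1/l_k^2}\quad(n_{k-1}<n\le n_k),\qquad c_{n_{k-1}}/c_{n_{k-1}+1}\ge\alpha^{1/l_k}.
\end{equation}

We index $U$ from $n_{k_0}$ on, with $U_{n_{k_0}}=1$, and the sums $S_n$ run over these indices. For $k>k_0$ in turn we define:
\begin{itemize}
\item $U_n=\lfloor Y_n\rfloor-r_n$ for $n_{k-1}<n<n_k-1$, where $0\le r_n<d_1$;
\item $U_{n_k-1}$ by the equation $S_{n_k}=k!$;
\item $U_{n_k}=k!+1$.
\end{itemize}
We choose the integers $r_n$ so that $d_1$ divides $\sum_{j\ge2}d_jU_{n_k-j}$, which makes $U_{n_k-1}$ an integer. This is possible because $\gcd(d_1,\dots,d_{l_k-1})$ is the greatest common divisor of all the $d_j$.

Assume inductively that $0<U_n\le Y_n+1$ for $n\le n_{k-1}$. These terms contribute $O((k-1)!)$ to $S_{n_k}$. Using $\sum_jd_j\alpha^{-j}=1$ and $\alpha^{-l_k}=O(1/k)$ we find
\[
d_1(Y_{n_k-1}-U_{n_k-1})=k!\sum_{1\le j<l_k}d_j\alpha^{-j}\bigl(\theta_k^{j^2/l_k^2}-1\bigr)+O(k!/k)\asymp k!/l_k^2 .
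\]
So $Y_{n_k-1}(1-O(l_k^{-2}))\le U_{n_k-1}<Y_{n_k-1}$, and the induction continues. It follows that $U$ has dominant root $\alpha$, and that $U_{n+1}\ge\gamma U_n$ for all $n$ if $k_0$ is large.

By construction $S_{n_k}=k!<U_{n_k}$. Let now $n_{k-1}<n<n_k$ with $k$ large. There is a constant $\kappa>0$ such that $U_i\ge\alpha^ic_n(1+\kappa/l_k^2)$ for $n-l_{k-1}\le i<n$. For $i\ne n_{k-1}-1$ this follows from $U_i=Y_i+O(1)$ and the first inequality of (\ref{steps}). For $i=n_{k-1}-1$ it follows from the second. Hence
\[
S_n\ge Y_n(1+\kappa/l_k^2)(1-O(1/k))>Y_n\ge U_n ,
\]
as required. \fin

\pf[Proof of Theorem \ref{sharp}] If $\alpha$ and $\beta$ are Parry numbers, apply Proposition \ref{fact} to each of them. Suppose that $\alpha^a=\beta^b$ with positive integers $a,b$. Let $U$ consist of $1$ and the $\lfloor\alpha^n\rfloor$ with $n$ large, and define $V$ in the same way from $\beta$. The set of the $\lfloor\alpha^{an}\rfloor$ is recognizable in both systems. \fin

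\section{Arbitrary numeration systems and recognizable sets}
\label{s4}

In this section $U$ and $V$ are arbitrary, and $E=\{e_0<e_1<\cdots\}$ is infinite, $U$-recognizable and $V$-recognizable. We study the sequence of gaps $g_i=e_{i+1}-e_i$. Objects attached to $V$ carry a prime.

\subsection{The sequence of gaps}

Take the minimal automaton of $0^*\rho_U(E)$, in which $q_00=q_0$. We use the classical description of the growth of regular languages \cite{SaSo}. There is $K\ge1$, which may be replaced by any multiple, such that the number of words of length $Kn$ accepted from a state $q$ is either zero for large $n$, or asymptotic to $C_qn^{d_q}\lambda_q^n$ with $C_q>0$, $d_q\in\NN$ and $\lambda_q\ge1$. When $\lambda_q=1$, this number is a polynomial in $n$ with rational coefficients for large $n$. We take the same $K$ for $U$ and $V$.

{\it From now on a letter is a block of $K$ digits, and lengths are counted in blocks.} A word is {\it reduced} if it begins with a non-zero block. Let $c_w(n)$ be the number of words of length $n$ accepted from $q_0w$, and put
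\[
T_n=\#\bigl(E\cap[0,U_{Kn})\bigr)\sim Cn^d\lambda^n,\qquad a_w(n)=\sum_{|w_1|=|w|,\ w_1<w}c_{w_1}(n).
\]
Here $T_n$ is $c_w(n)$ for the empty word $w$. All these are recurrence sequences. For $V$ we write $T'_m\sim C'm^{d'}\mu^m$.

The accepted words $wz$ with $|z|=n$ represent the $e_i$ whose index lies in
\[
I_w(n)=[a_w(n),a_w(n)+c_w(n)).
\]
Let $G_w(n)$ be the word formed by the $g_i$ with $i,i+1\in I_w(n)$. We have $\val_U(wz)=\val_U(w0^n)+\val_U(z)$. Therefore {\it $G_w(n)$ depends only on $n$ and on the state $q_0w$, and its letters are smaller than $U_{Kn}$.} If $w$ is reduced, then
\begin{equation}\label{range}
T_{n+|w|-1}\le a_w(n)\le a_w(n)+c_w(n)\le T_{n+|w|}.
\end{equation}

A non-empty word $v$ is a {\it loop at} $u$ if $q_0uv=q_0u$. A {\it $U$-cut} is an integer $a_w(n)$, where $w$ is a reduced word of length $|Q|+1$ and $n\in\NN$.

\begin{lemma}\label{cut}
Let $i$ be large, let $l\ge1$, and suppose that $(i,i+l]$ contains no $U$-cut. Then there are a reduced word $u$, a loop $v$ at $u$ with $|uv|\le|Q|+1$, and $n$, such that $i\in I_u(n)$ and the word $g_i\cdots g_{i+l-1}$ occurs in $g$ at all the positions
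\[
i_j=i+a_{uv^j}(n)-a_u(n)\in I_{uv^j}(n)\qquad(j\ge0).
\]
\end{lemma}
\pf Let $w$ be the prefix of length $|Q|+1$ of the reduced word representing $e_{i+l}$, so that $i+l\in I_w(n_1)$ for some $n_1$. Since $a_w(n_1)$ is a cut, we also have $i\in I_w(n_1)$. Two non-empty prefixes $u$ and $uv$ of $w$ lead to the same state. Put $n=n_1+|w|-|u|$. Then $i,i+l\in I_u(n)$, and $G_{uv^j}(n)=G_u(n)$ for all $j$. \fin

\subsection{The case of exponential growth}

Suppose that $\lambda>1$. Since $c_w(n)\le T_{n+|w|}$, the limit $m_w=\lim_nc_w(n)/T_n$ exists and is finite. It depends only on $q_0w$, and $\lambda^rm_w=\sum_{|v|=r}m_{wv}$. The endpoints of $I_w(n)$, divided by $T_{n+|w|}$, converge to those of a closed interval $H_w\subset[0,1]$ of length $m_w\lambda^{-|w|}$. We have $H_{wv}\subset H_w$, and the $H_w$ with $w$ of a given length cover $[0,1]$.

If $u$ has a non-zero digit, then $a_u(n)\ge T_n$ and $0\notin H_u$. For non-empty $v$, the intervals $H_{uv^j}$ then shrink to a point $\pi>0$. Since $I_{uv^j}(n)\subset I_{uv^l}(n+(j-l)|v|)$ for $l\le j$, we obtain for fixed $n$:
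\begin{equation}\label{geom}
\text{if } i_j\in I_{uv^j}(n)\text{ for all }j,\text{ then } i_j\sim\pi\,T_{n+|uv^j|}\text{ as }j\to\infty .
\end{equation}

\begin{lemma}\label{loops}
Every non-empty open subinterval of $(0,1)$ contains an interval $H_u$ such that $m_u>0$ and there are two distinct loops at $u$ of the same length.
\end{lemma}
\pf The subinterval contains some $H_w$ with $m_w>0$. Call a state $q_0z$ positive if $m_z>0$. Among the positive states reachable from $q_0w$, choose one from which the fewest positive states are reachable. Write it $q_0u$, with $w$ a prefix of $u$. Every positive state reachable from $q_0u$ leads back to $q_0u$.

As $\lambda^rm_u=\sum_{|v|=r}m_{uv}$, the number of words $v$ of length $r$ with $m_{uv}>0$ is unbounded. Two of them lead to the same state. Complete both by the same word leading back to $q_0u$. \fin

\begin{prop}\label{expo}
If $\lambda,\mu>1$ are multiplicatively independent, then $g$ is ultimately periodic.
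\end{prop}
\pf Take a word $u$ as in Lemma \ref{loops} and a loop $v$ at $u$. The word $G_u(n)$, whose length is asymptotic to $m_uT_n$, occurs at the positions $a_{uv^j}(n)\sim\xi_jT_n$. Here $\xi_j=\lambda^{|uv^j|}\min H_{uv^j}$ has ratio $\lambda^{|v|}$. So $g$ is $\lambda$-repetitive, and likewise $\mu$-repetitive. By Proposition \ref{local} it has a periodic family $(N_k,W_k)$. We may assume that $p_k=|W_k|$ is constant or tends to infinity.

Define $h_k$ by $T_{h_k-1}\le(1+\eta)N_k<T_{h_k}$. We may assume that $N_k/T_{h_k}\to\xi>0$. Lemma \ref{loops} gives a new word $u$ with $H_u\subset(\xi,(1+\eta)\xi)$ and $m_u>0$, and loops $v_1<v_2$ at $u$ of the same length $r$. Put $n_k=h_k-|u|$. For large $k$, $G_u(n_k)$ is a factor of $W_k^\omega$. We may assume that all $n_k$ lie in one class $\CC$ modulo $r$.

The word $G_u(n)$ occurs in $G_u(n+r)$ at two positions whose distance is
\[
D(n)=a_{uv_2}(n)-a_{uv_1}(n)\ge c_u(n).
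\]
The sequence $D$ is a recurrence sequence, and $D(n)/T_n$ has a positive finite limit. Passing to a further subfamily, we make the same construction for $V$.

Suppose that $p_k\to\infty$. Let $\nu_k$ be the least $n\in\CC$ with $c_u(n)>p_k$. Then $D(\nu_k)=O(p_k)$. Moreover $\nu_k+r\le n_k$ for large $k$, because $p_k=o(N_k)$. So $G_u(\nu_k+r)$ is a factor of $W_k^\omega$, and $p_k$ divides $D(\nu_k)$ by {\bf (P)}. Along a subfamily we thus have $D(\nu_k)=bp_k$, and likewise $D'(\nu'_k)=b'p_k$, with fixed positive integers $b$ and $b'$. Then $b'D(\nu_k)=bD'(\nu'_k)$ for infinitely many $k$. This contradicts Lemma \ref{lrs}.

Hence $p_k=p$ is constant. A fixed word $G_u(n)$ of length at least $p$, with $n\in\CC$, is a factor of $W_k^\omega$ for all large $k$. So these $W_k$ are cyclic shifts of one word $W$. Therefore all the words $G_u(n)$ with $n\in\CC$, and all the words $G'_{u'}(m)$ with $m\in\CC'$, are factors of $W^\omega$.

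Call $i$ a {\it defect} if $g_i\cdots g_{i+p}$ is not a factor of $W^\omega$. Suppose that $i$ is a large defect and that $(i,i+p+1]$ contains no $U$-cut. By Lemma \ref{cut} and (\ref{geom}), there is a sequence of defects $(i_j)$ whose ratio is a positive integer power of $\lambda$. By Lemma \ref{kron} there are arbitrarily large $j$ and $m\in\CC'$ such that $i_j/T'_{m+|u'|}$ lies in the middle third of $H'_{u'}$. Then $g_i\cdots g_{i+p}$ occurs in $G'_{u'}(m)$, which is impossible.

So every large defect is within $p+1$ of a $U$-cut and, by symmetry, of a $V$-cut. The $U$-cuts are the values of finitely many recurrence sequences of ratio $\lambda$, and the $V$-cuts those of finitely many recurrence sequences of ratio $\mu$. By Lemma \ref{lrs} there are finitely many defects. Thus $g_{i+p}=g_i$ for all large $i$. \fin

\subsection{The case of polynomial growth}

\begin{prop}\label{poly}
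If $\lambda=\mu=1$ and $d=d'$, then $(C/C')^{1/d}$ is rational.
\end{prop}
\pf We have $d\ge1$ because $E$ is infinite. Put $\gamma=C^{1/d}$ and $\gamma'=C'^{1/d}$, and suppose that $\gamma/\gamma'$ is irrational. As $C$ and $C'$ are rational, $d\ge2$.

All the $c_w(n)$ and $a_w(n)$ are polynomials for large $n$. If $w$ is reduced, (\ref{range}) shows that $a_w$ has leading term $Cn^d$ and that $\deg c_w\le d-1$. In particular, for some constant $\kappa_w$,
\begin{equation}\label{root}
a_w(n)^{1/d}=\gamma n+\kappa_w+o(1).
\end{equation}
If $v$ is a loop of length $r$ at a reduced word $u$, then
\begin{equation}\label{sum}
a_{uv^j}(n)=a_u(n+jr)+\sum_{l=0}^{j-1}B(n+lr),\qquad\text{where } B(n)=\sum_{|z|=r,\ z<v}c_{uz}(n).
\end{equation}
Here $0\le B(n)\le c_u(n+r)-c_u(n)=O(n^{d-2})$.

The sum of the $c_w(n)$ over the reduced words of length $|Q|+1$ is $T_{n+|Q|+1}-T_{n+|Q|}$. So one of these $c_w$ has degree $d-1$. Two non-empty prefixes of this $w$ lead to the same state. We obtain a reduced word $u_0$ with $\deg c_{u_0}=d-1$ and a loop $v_0$ at $u_0$. Let $u'_0$ and $v'_0$ be the corresponding words for $V$.

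\medskip
{\it Large gaps are frequent.} Choose $n_0$ such that each $c_w$ is identically zero or everywhere positive on $n\ge n_0$. As $c_{u_0}$ is unbounded, some word accepted from $q_0u_0$ has a non-zero digit before its last $n_0$ blocks. So there is a word $w$ with two non-zero digits such that $c_w(n)>0$ for all $n\ge n_0$. With $L=|w|$, the greedy inequality gives $U_{K(n+L)}>2U_{Kn}$ for $n\ge n_0$. Thus $U$ grows exponentially, and the gaps $g_i$ with $T_n-1\le i<T_{n+L}$ have sum at least $U_{Kn}$. One of them is at least $U_{Kn}/T_{n+L}$. Hence there is $\delta>0$ such that the set
\[
Z=\{\,i^{1/d}:\ \log g_i\ge\delta\,i^{1/d}\,\}
\]
meets every subinterval of $[0,\infty)$ of some fixed length.

\medskip
{\it Large gaps avoid certain intervals.} Let $h$ be a positive integer and put $\gamma''=(h|v'_0|+1)\gamma'$. Consider the interval $I'_w(m)$ with $w=u'_0(v'_0)^{hm}$. By (\ref{sum}), for large $m$ its endpoints are polynomials in $m$. Both have leading term $(\gamma''m)^d$, and their difference has degree $d-1$. Their $d$-th roots are therefore $\gamma''m+\kappa_1+o(1)$ and $\gamma''m+\kappa_2+o(1)$, with $\kappa_1<\kappa_2$.

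The letters of $G'_w(m)$ are smaller than $V_{Km}$, and $\log V_{Km}=O(m)$. Taking $h$ large enough, we obtain a non-empty bounded open interval $H$ such that, for large $i$,
\begin{equation}\label{clean}
i^{1/d}\in\gamma''\ZZ+H\quad\Longrightarrow\quad\log g_i<\tfrac{\delta}{2}\,i^{1/d}.
\end{equation}

\medskip
{\it Large gaps occur only at cuts.} Since $\gamma/\gamma''$ is irrational, there is $J$ with the following property. For every real $t$ and every $1\le r\le|Q|$, some $t+jr\gamma$ with $0\le j\le J$ lies in the middle third of $H$ modulo $\gamma''$.

Suppose that $i^{1/d}\in Z$ is large and that $i+1$ is not a $U$-cut. Lemma \ref{cut} gives $u$, $v$, $n$ and positions $i_j$ with $g_{i_j}=g_i$, where $u$ and $v$ range over a finite set. We have $i\sim Cn^d$, and for $j\le J$ formula (\ref{sum}) gives $i_j-i=j|v|dCn^{d-1}+O(n^{d-2})$. Hence
\[
i_j^{1/d}=i^{1/d}+j|v|\gamma+o(1).
\]
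For a suitable $j\le J$ this contradicts (\ref{clean}). So $i+1$ is a $U$-cut. Exchanging $U$ and $V$ in the last two steps shows that it is also a $V$-cut.

\medskip
By (\ref{root}), there are finite sets $\Phi$ and $\Phi'$ such that the distances from $t\in Z$ to $\gamma\ZZ+\Phi$ and to $\gamma'\ZZ+\Phi'$ tend to $0$ as $t\to\infty$. For $\varepsilon>0$, consider the set of $n\in\NN$ such that some point of $\gamma n+\Phi$ is within $\varepsilon$ of $\gamma'\ZZ+\Phi'$. By the first step, its lower density is bounded below by a positive constant independent of $\varepsilon$. By the equidistribution of $(\gamma n)$ modulo $\gamma'$, its density is $O(\varepsilon)$. This is a contradiction. \fin

\pf[Proof of Theorem \ref{main}] We may assume that $E$ is infinite. For $N$ large put $n=\lceil|\rho_U(N)|/K\rceil$ and $m=\lceil|\rho_V(N)|/K\rceil$, where these two lengths are counted in digits. The number of elements of $E$ below $N$ lies between $T_{n-1}$ and $T_n$, and also between $T'_{m-1}$ and $T'_m$.

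If exactly one of $\lambda,\mu$ equals $1$, or if $\lambda=\mu=1$ and $d\ne d'$, it follows that $m/n$ tends to $0$ or to $+\infty$. If $\lambda=\mu=1$ and $d=d'$, then $m/n$ tends to $(C/C')^{1/d}$, which is rational by Proposition \ref{poly}. The hypothesis excludes all these cases.

Hence $\lambda,\mu>1$ and $m/n$ tends to $\log\lambda/\log\mu$, which must be irrational. By Proposition \ref{expo} the gaps of $E$ are ultimately periodic, so $E$ is a finite union of arithmetic progressions.

Finally, if $U_n^{1/n}\to\alpha>1$ and $V_n^{1/n}\to\beta>1$, then $|\rho_V(N)|/|\rho_U(N)|$ tends to $\log\alpha/\log\beta$. This gives the last assertion. \fin

\begin{thebibliography}{SaSo}

\bibitem[Ber1]{Ber1} A. Bertrand-Mathis, {\it D\'eveloppement en base $\theta$, r\'epartition modulo un de la suite $(x\theta^n)_{n\ge0}$, langages cod\'es et $\theta$-shift}, Bull. Soc. Math. France 114 (1986), 271--323.

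\bibitem[Ber2]{Ber2} A. Bertrand-Mathis, {\it Comment \'ecrire les nombres entiers dans une base qui n'est pas enti\`ere}, Acta Math. Hungar. 54 (1989), 237--241.

\bibitem[Bes]{Bes} A. B\`es, {\it An extension of the Cobham--Sem\"enov theorem}, J. Symbolic Logic 65 (2000), 201--211.

\bibitem[CCS]{CCS} \'E. Charlier, C. Cisternino and M. Stipulanti, {\it A full characterization of Bertrand numeration systems}, arXiv:2202.04938.

\bibitem[CK]{CK} \'E. Charlier and S. Kreczman, {\it Numeration systems without a dominant root and regularity}, arXiv:2512.13180.

\bibitem[CLR]{CLR} \'E. Charlier, J. Leroy and M. Rigo, {\it Cobham's theorem for abstract numeration systems}, preprint.

\bibitem[Co]{Co} A. Cobham, {\it On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969), 186--192.

\bibitem[Du1]{Du1} F. Durand, {\it Sur les ensembles d'entiers reconnaissables}, J. Th\'eor. Nombres Bordeaux 10 (1998), 65--84; arXiv:0801.0556.

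\bibitem[Du2]{Du2} F. Durand, {\it Cobham's theorem for substitutions}, J. Eur. Math. Soc. 13 (2011), 1799--1814.

\bibitem[DR]{DR} F. Durand and M. Rigo, {\it Syndeticity and independent substitutions}, Adv. in Appl. Math. 42 (2009), 1--22.

\bibitem[Ha]{Ha} G. Hansel, {\it Syst\`emes de num\'eration ind\'ependants et synd\'eticit\'e}, Theoret. Comput. Sci. 204 (1998), 119--130.

\bibitem[Ho]{Ho} M. Hollander, {\it Greedy numeration systems and regularity}, Theory Comput. Syst. 31 (1998), 111--133.

\bibitem[Kr]{Kr} T. J. P. Krebs, {\it A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. 32 (2021), 203--207; arXiv:1801.06704.

\bibitem[La]{La} M. Laurent, {\it \'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires, II}, J. Number Theory 31 (1989), 24--53.

\bibitem[Par]{Par} W. Parry, {\it On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

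\bibitem[RS]{RS} M. Rigo and M. Stipulanti, {\it Automatic sequences: from rational bases to trees}, Discrete Math. Theor. Comput. Sci. 24 (2022).

\bibitem[SaSo]{SaSo} A. Salomaa and M. Soittola, {\it Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

\bibitem[ScSc]{ScSc} H. P. Schlickewei and W. M. Schmidt, {\it The number of solutions of polynomial-exponential equations}, Compositio Math. 120 (2000), 193--225.

\bibitem[Sh]{Sh} J. Shallit, {\it Numeration systems, linear recurrences, and regular sets}, Inform. and Comput. 113 (1994), 331--347.

\end{thebibliography}

\end{document}
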